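\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\,\mathrm d}
\newcommand{\1}{\mathbf 1}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\renewcommand{\Cap}{\operatorname{Cap}}

\title[Equilibrium measures and integral Fujita criteria]
{Equilibrium Measures and a Short Proof of the Integral Fujita Criteria on Weighted Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

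\begin{abstract}
We give a short proof of the parabolic capacity estimate of Gu, Hao, Huang and
Sun, and of the resulting capacity--volume and volume criteria for the Fujita
phenomenon on weighted graphs with a proper adapted path metric.  The
hypotheses are unchanged and the constants are explicit.  Flow decomposition
is replaced by two estimates for the Laplacian of the $q$-th power of the
resolvent kernel.  Its mass outside a ball bounds a negative power of the
capacity of that ball, by H\"older's inequality for the equilibrium measure.
Its second moment is bounded by the $L^q$-energy of the kernel, by one
summation by parts.  The passage from supersolutions to the heat kernel is
reduced to a single convexity inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Fujita \cite{Fujita66} discovered that the equation
$\partial_tu-\Delta u=u^q$ on $\mathbb R^N$ has positive global solutions when
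$q>1+2/N$ and has none when $1<q<1+2/N$.  The critical exponent belongs to the
nonexistence range \cite{Hayakawa73,KST77}.  On manifolds and graphs, the
growth of the volume of balls takes over the role of the dimension; see
\cite{Zhang99,MMP17,LinWu17}.  Gu, Hao, Huang and Sun \cite{GHHS-F} recently
proved that, on a weighted graph with a proper adapted path metric, the
condition
\[
        \int_1^\infty\frac{r}{M_o(r)^{q-1}}\dd r=\infty
\]
on the volume $M_o(r)$ of balls excludes all nontrivial nonnegative global
supersolutions.  They deduced this from a stronger estimate involving
capacities, which they obtained by decomposing electrical currents into random
paths.  Our aim is to prove that estimate, and the nonexistence theorems that
follow from it, by a short direct computation.

We work in the setting of \cite{GHHS-F}.  The graph $(V,E)$ is infinite,
connected, locally finite and simple.  It carries symmetric conductances
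$\mu_{xy}$, positive exactly when $x\sim y$, and a weight
$\sigma:V\to(0,\infty)$.  Put $\mu(x):=\sum_y\mu_{xy}$, $\nu:=\sigma\mu$, and
\[
        \Delta_\sigma f(x)
        :=\frac1{\nu(x)}\sum_{y\sim x}\mu_{xy}\bigl(f(y)-f(x)\bigr).
\]
We fix edge lengths $\rho:E\to(0,\infty)$ that are $\nu$-adapted, that is,
\begin{equation}\label{eq:adapted}
        \sum_{y\sim x}\mu_{xy}\rho(x,y)^2\le\nu(x),\qquad x\in V,
\end{equation}
and we assume that the path metric $d_\rho$ has finite balls.  Given a
basepoint $o\in V$, write
\[
        d(x):=d_\rho(o,x),\qquad
        B_r:=\{x\in V:d(x)\le r\},\qquad
        M_o(r):=\nu(B_r).
\]
Thus $|d(x)-d(y)|\le\rho(x,y)$ for $x\sim y$.  Throughout, $q>1$ and
$q':=q/(q-1)$.

For a finite connected set $D\ni o$, let $p_{\sigma,D}(t,o,\cdot)\ge0$ be the
Dirichlet heat kernel.  It vanishes outside $D$, solves
$\partial_tp=\Delta_\sigma p$ in $D$, and equals $\1_{\{o\}}/\nu(o)$ at $t=0$.
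As $D\uparrow V$, these kernels increase to the minimal heat kernel
$p_\sigma(t,o,\cdot)$, whose $L^q$-energy is
\[
        \cH_{q,\sigma}(o)
        :=\int_0^\infty\sum_{x\in V}p_\sigma(t,o,x)^q\nu(x)\dd t.
\]

Let $\ell_0(V)$ be the space of finitely supported functions.  For
$f\in\ell_0(V)$, $\psi:V\to\mathbb R$ and $\lambda>0$, put
\begin{align*}
        \cE(f,\psi)&:=\sum_{\{x,y\}\in E}\mu_{xy}
        \bigl(f(x)-f(y)\bigr)\bigl(\psi(x)-\psi(y)\bigr),\\
        \cE_\lambda(f,\psi)&:=\cE(f,\psi)+\lambda\sum_{x\in V}f(x)\psi(x)\nu(x).
\end{align*}
The $\lambda$-capacity of a nonempty finite set $A$, and the capacity of an
annulus with radii $0<r<R$, are
\begin{align*}
        \Cap_\lambda^\nu(A)
        &:=\inf\{\cE_\lambda(f,f):f\in\ell_0(V),\ f=1\text{ on }A\},\\
        \cC_{o,\rho}(r,R)
        &:=\inf\{\cE(f,f):f=1\text{ on }B_r,\ f=0\text{ outside }B_R\}.
\end{align*}
Truncating a function to $[0,1]$ increases neither energy.  In particular, the
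constraint $f\ge1$ on $A$ gives the same $\lambda$-capacity.  We set
$\cC_{o,\rho}(r):=\cC_{o,\rho}(r,2r)$.

By a \emph{supersolution} we mean a function
$u:(0,\infty)\times V\to[0,\infty)$ that is $C^1$ in time at each vertex and
satisfies
\begin{equation}\label{eq:heat-ineq}
        \partial_tu-\Delta_\sigma u\ge u^q
        \qquad\text{on }(0,\infty)\times V.
\end{equation}
Nothing is assumed at $t=0$.

The four theorems below are those of \cite{GHHS-F}, with the same numbering.
The main one is the parabolic capacity estimate, stated there with an
unspecified constant and for one absolute $\eta\in(0,1)$.

\begin{theorem}\label{thm:capacity}
Let $c_q:=\bigl[(4q'+2)\,\Gamma(1/q')^q\bigr]^{-1}$.  For every $o\in V$ and
every $\eta\in(0,1]$,
\begin{align}
\cH_{q,\sigma}(o)
&\ge c_q\int_0^{\eta^2}\lambda^{q-2}\int_0^{\eta\lambda^{-1/2}}
        r\,\Cap_\lambda^\nu(B_r)^{1-q}\dd r\dd\lambda
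        \label{eq:main-first}\\
&\ge c_q\Bigl(\frac{\eta^2}{3}\Bigr)^{q-1}
        \int_1^\infty\frac{r}{M_o(2r)^{q-1}}
        \log\!\left(1+\frac{M_o(2r)}{r^2\cC_{o,\rho}(r)}\right)\dd r.
        \label{eq:main-second}
\end{align}
\end{theorem}

\begin{theorem}\label{thm:mixed}
If the integral in \eqref{eq:main-second} diverges for some $o\in V$, then the
only supersolution of \eqref{eq:heat-ineq} is $u\equiv0$.
\end{theorem}

\begin{remark}\label{rem:outer}
As in \cite[Remark~1.3]{GHHS-F}, the outer radius $2r$ can be replaced by any
measurable function $R(r)\ge2r$.  Our proof covers this case.
\end{remark}

The logarithm in \eqref{eq:main-second} is never smaller than $\log2$.
Discarding it leaves statements about volume alone.

\begin{theorem}\label{thm:energy}
For every $o\in V$,
\[
        \cH_{q,\sigma}(o)\ge
        \frac{c_q\log2}{4\cdot3^{q-1}}
        \int_2^\infty\frac{r}{M_o(r)^{q-1}}\dd r.
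\]
\end{theorem}

\begin{theorem}\label{thm:volume}
Suppose that, for one and hence for every $o\in V$,
\begin{equation}\label{eq:volume}
        \int_1^\infty\frac{r}{M_o(r)^{q-1}}\dd r=\infty.
\end{equation}
Then the only supersolution of \eqref{eq:heat-ineq} is $u\equiv0$.
\end{theorem}

\begin{corollary}\label{cor:cauchy}
Under \eqref{eq:volume}, the equation $\partial_tu-\Delta_\sigma u=u^q$ has no
nonnegative global classical solution that attains a nonzero initial datum
pointwise.  If $\sigma\equiv1$ and $\rho\equiv1$, then \eqref{eq:volume} is
equivalent to $\sum_{n\ge1}n\,\mu(B_n)^{1-q}=\infty$.
\end{corollary}

The existence results and the sharpness examples in
\cite[Proposition~2.1 and Section~5]{GHHS-F} do not use flows, and we do not
revisit them.

The proof in \cite{GHHS-F} adapts the elliptic method of \cite{GHHS-LE}.  It
augments the network by killing edges, decomposes the resolvent current into
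paths, proves a Hardy inequality and a first-exit estimate along each path,
and applies Thomson's principle to reweighted stopped flows.  Two later papers
prove related volume criteria without flows.  Qin and Sun \cite{QinSun} obtain
the analogue of Theorem~\ref{thm:volume} on manifolds.  They combine two test
functions and the chain rule with a recursion for the mass of $u^q$ over
geometric scales.  Cheng \cite{Cheng} treats fractional elliptic inequalities
on manifolds and on graphs with the combinatorial distance.  He bounds the
$L^q$ norm of a Green potential from below by means of Caccioppoli and flux
estimates on dyadic annuli, and this is the closest precedent for our use of a
Caccioppoli inequality.  The criteria in both papers are expressed through
volumes.  The argument given here retains the capacities, allows unbounded
edge lengths, and needs no decomposition into scales.

We keep the three-step outline of \cite{GHHS-F}, from supersolutions to the
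heat kernel, then to the resolvent, then to capacities, and we give a
different proof of each step.  The first step becomes a convexity inequality
for $p_{\sigma,D}^{\,q}u^{1-q}$, and the second is Minkowski's inequality.
The main saving is in the third.  If $g$ is a Dirichlet resolvent kernel with
pole $o$, then $\Delta_\sigma(g^q)\,\nu$ is a nonnegative measure away from
$o$.  Up to a killing term, its mass outside $B_r$ is at least the
$(1-q)$-th power of the capacity of $B_r$.  Its second moment is at most a
constant times $\sum g^q\nu$.  Integrating the first bound against $r\dd r$
and inserting the second gives the estimate.

The tools are classical, and we prove them in the forms needed.
Lemma~\ref{lem:supersolution} is a relative entropy computation, as in
\cite{MMP05}.  Nonlinear functions of the ratio of a supersolution to a linear
solution are used for elliptic inequalities in \cite{BrezisCabre,GV19}.
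Lemma~\ref{lem:laplace} is Hardy's inequality for the Laplace transform
\cite[Chapter~IX]{HLP}.  Lemma~\ref{lem:moment} is a form of Yau's $L^q$
Caccioppoli inequality \cite{Yau76}, with the distance in place of a cutoff;
for graph versions see \cite{HuaJost,HuaKeller}.  Lemma~\ref{lem:tail} starts
from the familiar fact that the mean of a Green function over a normalized
equilibrium measure is the reciprocal of the capacity; compare
\cite[Section~4]{Grigoryan99}.  What we add is the combination of the last two
lemmas through the measure $\Delta_\sigma(g^q)\,\nu$.

Section~\ref{sec:reduction} carries out the first two steps and
Section~\ref{sec:capacity} the third.  The theorems are deduced in
Section~\ref{sec:proofs}.

\section{Supersolutions, convexity, and resolvent reduction}\label{sec:reduction}

Sums without a stated range run over $V$.  For $f\in\ell_0(V)$ and any $\psi$,
local finiteness and the symmetry of $\mu_{xy}$ give Green's formula and, on
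taking $\psi\equiv1$, its special case:
\begin{equation}\label{eq:green}
        \cE(f,\psi)=-\sum\psi\,(\Delta_\sigma f)\,\nu,
        \qquad
        \sum(\Delta_\sigma f)\,\nu=0.
\end{equation}

\subsection{Supersolutions and the heat-kernel energy}

\begin{lemma}\label{lem:supersolution}
Let $u$ be a supersolution of \eqref{eq:heat-ineq} with $u(s,x_0)>0$ for some
$s>0$ and $x_0\in V$.  Then, for every $o\in V$, we have $u(s,o)>0$ and
\[
        \cH_{q,\sigma}(o)\le\frac{\bigl(u(s,o)\nu(o)\bigr)^{1-q}}{q-1}<\infty.
\]
\end{lemma}

\begin{proof}
Since $\partial_tu\ge\Delta_\sigma u\ge-u/\sigma$, we have $u(t,x_0)>0$ for
all $t\ge s$.  At a zero $(t,x)$ of $u$, we have
$0=\partial_tu\ge\Delta_\sigma u$, so $u(t,\cdot)$ vanishes at the neighbors
of $x$ and, by connectedness, everywhere.  Hence $v(t,x):=u(s+t,x)$ is
positive on $[0,\infty)\times V$.

Let $D\ni o$ be finite and connected, and put
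\[
        k(t,x):=p_{\sigma,D}(t,o,x),\qquad z:=k^qv^{1-q}.
\]
Fix $t\ge0$ and $x\in D$, and let $w$ be the number $k(t,x)/v(t,x)$.  The
convex function $\xi\mapsto\xi^q$ lies above its tangent at $w$.  Taking
$\xi=k/v$ and multiplying by $v$, we get
\[
        z\ge qw^{q-1}k-(q-1)w^qv.
\]
The two sides have the same value and the same time derivative at $(t,x)$.
At that point, therefore,
\[
        (\partial_t-\Delta_\sigma)z
        \le qw^{q-1}(\partial_t-\Delta_\sigma)k
            -(q-1)w^q(\partial_t-\Delta_\sigma)v
        \le-(q-1)w^qv^q=-(q-1)k^q.
\]
The inequality $(\partial_t-\Delta_\sigma)z\le-(q-1)k^q$ also holds outside
$D$, where $z=k=0$ and $\Delta_\sigma z\ge0$.  Sum it against $\nu$, use
\eqref{eq:green}, and integrate over $(0,T)$.  As $z(T,\cdot)\ge0$,
\[
        (q-1)\int_0^T\sum k^q\nu\dd t
        \le\sum z(0,\cdot)\,\nu=\bigl(u(s,o)\nu(o)\bigr)^{1-q}.
\]
Now let $T\uparrow\infty$ and $D\uparrow V$.
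\end{proof}

\subsection{Reduction to the resolvent}

For $\lambda>0$, put
\[
        G_\lambda(x):=\int_0^\infty e^{-\lambda t}p_\sigma(t,o,x)\dd t,
        \qquad
        L_\lambda:=\sum G_\lambda^q\,\nu.
\]

\begin{lemma}\label{lem:laplace}
We have
$\displaystyle\int_0^\infty\lambda^{q-2}L_\lambda\dd\lambda
\le\Gamma(1/q')^q\,\cH_{q,\sigma}(o)$.
\end{lemma}

\begin{proof}
With $\tau=1/\lambda$, the left side is the $q$-th power of the norm, in
$L^q(\mathrm d\tau\otimes\nu)$, of
\[
        \lambda G_\lambda(x)=\int_0^\infty e^{-s}p_\sigma(s\tau,o,x)\dd s.
\]
For fixed $s$, the function $(\tau,x)\mapsto p_\sigma(s\tau,o,x)$ has norm
$s^{-1/q}\cH_{q,\sigma}(o)^{1/q}$.  Apply Minkowski's integral inequality and
$\int_0^\infty e^{-s}s^{-1/q}\dd s=\Gamma(1/q')$.
\end{proof}

\section{Equilibrium measures and resolvent-capacity estimates}\label{sec:capacity}

Fix $\lambda>0$ and a finite connected set $D\ni o$, and put
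\[
        g(x):=\int_0^\infty e^{-\lambda t}p_{\sigma,D}(t,o,x)\dd t,
        \qquad f:=g^q,\qquad N:=\sum f\nu.
\]
Then $0\le g\le G_\lambda$ and $g=0$ outside $D$.  The heat equation gives
$\lambda g-\Delta_\sigma g=\1_{\{o\}}/\nu(o)$ in $D$.  By \eqref{eq:green},
\begin{equation}\label{eq:reproducing}
        \cE_\lambda(g,\psi)=\psi(o)
        \qquad\text{whenever }\psi=0\text{ outside }D.
\end{equation}
Moreover, $\Delta_\sigma g\ge0$ on $V\setminus\{o\}$.  Indeed,
$\Delta_\sigma g=\lambda g$ on $D\setminus\{o\}$, and $g$ attains its minimum
at each vertex outside $D$.

\subsection{A second-moment estimate}

\begin{lemma}\label{lem:moment}
We have $\Delta_\sigma f\ge0$ on $V\setminus\{o\}$, and
\[
        S:=\sum_xd(x)^2\,\Delta_\sigma f(x)\,\nu(x)\le(8q'+2)N.
\]
\end{lemma}

\begin{proof}
For $a>0$ and $b\ge0$,
\begin{equation}\label{eq:taylor}
        b^q-a^q\ge qa^{q-1}(b-a)+\frac{(a^q-b^q)_+^2}{2q'a^q}.
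\end{equation}
For $b\ge a$ this is convexity.  For $b<a$, put $\theta:=1-(b/a)^q\in(0,1]$.
All nonconstant terms of the binomial series of $(1-\theta)^{1/q}$ are
negative, so
\[
        \frac ba=(1-\theta)^{1/q}\le1-\frac\theta q-\frac{\theta^2}{2qq'}.
\]
Multiplying by $qa^q$ gives \eqref{eq:taylor}.

Write $x\to y$ if $x\sim y$ and $\delta_{xy}:=f(x)-f(y)>0$.  For $x\ne o$,
apply \eqref{eq:taylor} with $a=g(x)$ and $b=g(y)$, and sum against
$\mu_{xy}$.  Since $\Delta_\sigma g(x)\ge0$, we obtain
\begin{equation}\label{eq:riesz}
        \Delta_\sigma f(x)\,\nu(x)
        \ge\frac1{2q'}\sum_{y:\,x\to y}\mu_{xy}\frac{\delta_{xy}^2}{f(x)}\ge0.
\end{equation}
(If $g(x)=0$, the sum is empty and \eqref{eq:riesz} is obvious.)

By \eqref{eq:green},
$S=\sum_{x\to y}\mu_{xy}\bigl(d(y)^2-d(x)^2\bigr)\delta_{xy}$, which is a
finite sum.  On an edge $x\to y$ of length $\rho=\rho(x,y)$, we have
$d(y)\le d(x)+\rho$ and $\delta_{xy}\le f(x)$.  Thus
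\[
        \bigl(d(y)^2-d(x)^2\bigr)\delta_{xy}
        \le2d(x)\rho\,\delta_{xy}+\rho^2f(x)
        \le\frac{d(x)^2\delta_{xy}^2}{4q'f(x)}+(4q'+1)\rho^2f(x).
\]
Sum against $\mu_{xy}$.  The first terms contribute at most $S/2$, by
\eqref{eq:riesz} and $d(o)=0$.  The second terms contribute at most
$(4q'+1)N$, by \eqref{eq:adapted}.  Hence $S\le S/2+(4q'+1)N$.
\end{proof}

\subsection{Equilibrium measures and resolvent capacities}

For $A\subset D$, put
\[
        \Cap_{\lambda,D}^\nu(A):=
        \min\{\cE_\lambda(h,h):h=1\text{ on }A,\ h=0\text{ outside }D\}.
\]

\begin{lemma}\label{lem:tail}
If $o\in A\subset D$, then
\[
        \Cap_{\lambda,D}^\nu(A)^{1-q}
        \le\lambda N+\sum_{x\notin A}\Delta_\sigma f(x)\,\nu(x).
\]
\end{lemma}

\begin{proof}
Let $h$ be the minimizer; by truncation, $0\le h\le1$.  Consider the
equilibrium measure $m:=(\lambda h-\Delta_\sigma h)\nu$ on $D$.  It vanishes
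on $D\setminus A$ by minimality, and it is nonnegative on $A$ because $h$
attains its maximum there.  By \eqref{eq:green},
$\cE_\lambda(h,\psi)=\sum_A\psi\,m$ whenever $\psi=0$ outside $D$.  Take
$\psi=h$, $g$ and $f$ in turn, using \eqref{eq:reproducing} for $g$:
\[
        \sum_Am=\Cap_{\lambda,D}^\nu(A),\qquad
        \sum_Ag\,m=h(o)=1,\qquad
        \sum_Ag^q\,m=\cE_\lambda(h,f).
\]
H\"older's inequality and both identities in \eqref{eq:green} now give
\[
        \Cap_{\lambda,D}^\nu(A)^{1-q}\le\cE_\lambda(h,f)
        =\lambda\sum hf\nu+\sum(1-h)(\Delta_\sigma f)\,\nu.
\]
The first sum is at most $N$.  In the second, $1-h$ vanishes on $A$, while
outside $A$ we have $1-h\le1$ and $\Delta_\sigma f\ge0$.
\end{proof}

\begin{proposition}\label{prop:resolvent}
For all $\lambda>0$ and $R>0$,
\[
        \int_0^Rr\,\Cap_\lambda^\nu(B_r)^{1-q}\dd r
        \le\Bigl(4q'+1+\frac{\lambda R^2}2\Bigr)L_\lambda.
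\]
\end{proposition}

\begin{proof}
Take $D\supset B_R$ and integrate Lemma~\ref{lem:tail}, with $A=B_r$, against
$r\dd r$.  A vertex $x$ lies outside $B_r$ exactly when $r<d(x)$, so
Lemma~\ref{lem:moment} yields
\begin{equation}\label{eq:finite}
        \int_0^Rr\,\Cap_{\lambda,D}^\nu(B_r)^{1-q}\dd r
        \le\frac{\lambda R^2}2N+\frac S2
        \le\Bigl(4q'+1+\frac{\lambda R^2}2\Bigr)N.
\end{equation}
Here $N\le L_\lambda$.  As $D\uparrow V$, the capacities
$\Cap_{\lambda,D}^\nu(B_r)$ decrease to $\Cap_\lambda^\nu(B_r)$, because every
finitely supported function eventually vanishes outside $D$.  Monotone
convergence finishes the proof.
\end{proof}

\begin{remark}
The proof of \eqref{eq:finite} is also valid for $\lambda=0$, where $g$ is the
Green function of $D$.  With $D=B_R$, it gives the elliptic relative-capacity
estimate of \cite{GHHS-LE}, with constant $(4q'+1)^{-1}$.
\end{remark}

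\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of the parabolic capacity estimate}

\begin{proof}[Proof of Theorem~\ref{thm:capacity} and Remark~\ref{rem:outer}]
By Proposition~\ref{prop:resolvent} with $R=\eta\lambda^{-1/2}$, the inner
integral in \eqref{eq:main-first} is at most $(4q'+2)L_\lambda$.  So
\eqref{eq:main-first} follows from Lemma~\ref{lem:laplace}.

For the second inequality, fix $r\ge1$ and $R\ge2r$, and write
$C:=\cC_{o,\rho}(r,R)$ and $M:=M_o(R)$.  The infimum defining $C$ is attained
by a nonconstant function with values in $[0,1]$ and support in $B_R$.  Hence
\[
        C>0,\qquad\Cap_\lambda^\nu(B_r)\le C+\lambda M.
\]
The cutoff $\min\{1,(2-d/r)_+\}$ is admissible for $C$.  It changes by at most
$\rho(x,y)/r$ along an edge $\{x,y\}$, and only along edges that meet
$B_{2r}$.  Thus \eqref{eq:adapted} gives
\begin{equation}\label{eq:cutoff}
        r^2C\le M.
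\end{equation}
If $\eta^2C/(r^2C+M)\le\lambda\le\eta^2/r^2$, then $C\le2\lambda M/\eta^2$ by
\eqref{eq:cutoff}, and so $\Cap_\lambda^\nu(B_r)\le3\lambda M/\eta^2$.
Integrating over these $\lambda$ only, we find
\[
        \int_0^{\eta^2/r^2}\lambda^{q-2}\Cap_\lambda^\nu(B_r)^{1-q}\dd\lambda
        \ge\Bigl(\frac{\eta^2}{3M}\Bigr)^{q-1}
        \log\Bigl(1+\frac M{r^2C}\Bigr).
\]
The domain of integration in \eqref{eq:main-first} contains
$\{r\ge1,\ 0<\lambda<\eta^2/r^2\}$.  Tonelli's theorem therefore gives
\eqref{eq:main-second} when $R=2r$, and Remark~\ref{rem:outer} when $R=R(r)$.
\end{proof}

\subsection{Proofs of the capacity--volume and volume criteria}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
Theorem~\ref{thm:capacity} gives $\cH_{q,\sigma}(o)=\infty$.  By
Lemma~\ref{lem:supersolution}, a supersolution cannot be positive anywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
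Take $\eta=1$ in \eqref{eq:main-second}, bound the logarithm from below by
$\log2$ using \eqref{eq:cutoff}, and take $2r$ as the new variable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
The part of the integral \eqref{eq:volume} over $[1,2]$ is finite.  Hence
$\cH_{q,\sigma}(o)=\infty$ by Theorem~\ref{thm:energy}, and
Lemma~\ref{lem:supersolution} applies again.  The basepoint is immaterial
because $M_x(r)\le M_o(2r)$ for $r\ge d_\rho(o,x)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cauchy}]
A nonnegative global solution is a supersolution.  It therefore vanishes for
$t>0$, and its initial datum is zero.  If $\sigma\equiv1$ and $\rho\equiv1$,
then $M_o(r)=\mu(B_n)$ for $n\le r<n+1$, so the integral in \eqref{eq:volume}
equals $\sum_{n\ge1}(n+\frac12)\mu(B_n)^{1-q}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BrezisCabre}
H.~Brezis and X.~Cabr\'e,
\emph{Some simple nonlinear PDE's without solutions},
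Boll. Unione Mat. Ital. Sez. B (8) \textbf{1} (1998), 223--262.

\bibitem{Cheng}
H.~Cheng,
\emph{Volume criteria for nonexistence of positive fractional Lane--Emden
supersolutions}, arXiv:2611.39714.

\bibitem{Fujita66}
H.~Fujita,
\emph{On the blowing up of solutions of the Cauchy problem for
$u_t=\Delta u+u^{1+\alpha}$},
J. Fac. Sci. Univ. Tokyo Sect. I \textbf{13} (1966), 109--124.

\bibitem{Grigoryan99}
A.~Grigor'yan,
\emph{Analytic and geometric background of recurrence and non-explosion of the
Brownian motion on Riemannian manifolds},
Bull. Amer. Math. Soc. \textbf{36} (1999), 135--249.

\bibitem{GV19}
A.~Grigor'yan and I.~Verbitsky,
\emph{Pointwise estimates of solutions to semilinear elliptic equations and
inequalities}, J. Anal. Math. \textbf{137} (2019), 559--601.

\bibitem{GHHS-F}
Q.~Gu, L.~Hao, X.~Huang and Y.~Sun,
\emph{Flow decomposition and sharp integral Fujita criteria on weighted
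graphs}, arXiv:2608.06715.

\bibitem{GHHS-LE}
Q.~Gu, L.~Hao, X.~Huang and Y.~Sun,
\emph{Flow decomposition, Green testing, and Lane--Emden inequalities on
weighted graphs}, arXiv:2604.24932.

\bibitem{HLP}
G.~H. Hardy, J.~E. Littlewood and G.~P\'olya,
\emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem{Hayakawa73}
K.~Hayakawa,
\emph{On nonexistence of global solutions of some semilinear parabolic
differential equations}, Proc. Japan Acad. \textbf{49} (1973), 503--505.

\bibitem{HuaJost}
B.~Hua and J.~Jost,
\emph{$L^q$ harmonic functions on graphs},
Israel J. Math. \textbf{202} (2014), 475--490.

\bibitem{HuaKeller}
B.~Hua and M.~Keller,
\emph{Harmonic functions of general graph Laplacians},
Calc. Var. Partial Differential Equations \textbf{51} (2014), 343--362.

\bibitem{KST77}
K.~Kobayashi, T.~Sirao and H.~Tanaka,
\emph{On the growing up problem for semilinear heat equations},
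J. Math. Soc. Japan \textbf{29} (1977), 407--424.

\bibitem{LinWu17}
Y.~Lin and Y.~Wu,
\emph{The existence and nonexistence of global solutions for a semilinear heat
equation on graphs},
Calc. Var. Partial Differential Equations \textbf{56} (2017), Paper No.~102.

\bibitem{MMP17}
P.~Mastrolia, D.~D. Monticelli and F.~Punzo,
\emph{Nonexistence of solutions to parabolic differential inequalities with a
potential on Riemannian manifolds},
Math. Ann. \textbf{367} (2017), 929--963.

\bibitem{MMP05}
P.~Michel, S.~Mischler and B.~Perthame,
\emph{General relative entropy inequality: an illustration on growth models},
J. Math. Pures Appl. \textbf{84} (2005), 1235--1260.

\bibitem{QinSun}
Y.~Qin and Y.~Sun,
\emph{Integral volume criteria for semilinear and quasilinear Liouville
theorems on complete manifolds}, arXiv:2610.22803.

\bibitem{Yau76}
S.-T. Yau,
\emph{Some function-theoretic properties of complete Riemannian manifold and
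their applications to geometry},
Indiana Univ. Math. J. \textbf{25} (1976), 659--670.

\bibitem{Zhang99}
Q.~S. Zhang,
\emph{Blow-up results for nonlinear parabolic equations on manifolds},
Duke Math. J. \textbf{97} (1999), 515--539.

\end{thebibliography}

\end{document}
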